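\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}

\title{Brannan's coefficient inequality: the exact parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n(\alpha,\beta,\omega)$ be the coefficient of $z^n$ in $(1+\omega z)^{\alpha}(1-z)^{-\beta}$. Brannan's inequality $|A_n(\alpha,\beta,\omega)|\le A_n(\alpha,\beta,1)$, $|\omega|=1$, was recently verified by Dunster for $\alpha,\beta\in(0,1]$ and odd $n$, with the help of numerical minimisation. We determine all $\alpha>0$, $\beta>0$ and $n\ge1$ for which it holds. If $\binom{\alpha}{n}\ge0$ it holds for every $\beta>0$. Otherwise it holds precisely when $\beta$ is at least the unique positive zero of an explicit polynomial. This yields the exact sets of parameters for which the inequality is true for all odd $n$, for all even $n$, and for all $n$, the last of which solves a problem of Brannan. The main step uses a majorant of Sonin type to show that the inequality on the whole circle is equivalent to a Tur\'an inequality at $\omega=1$. No machine computation is needed.
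\end{abstract}

\section{Introduction}

For real $\alpha,\beta$ and $|z|<1=|\omega|$, write
\begin{equation}\label{eq:gen}
\frac{(1+\omega z)^{\alpha}}{(1-z)^{\beta}}=\sum_{n=0}^{\infty}A_n(\alpha,\beta,\omega)z^n .
\end{equation}
We ask for which $\alpha,\beta>0$ and $n\ge1$ one has
\begin{equation}\label{eq:B}
\bigl|A_n(\alpha,\beta,e^{i\theta})\bigr|\le A_n(\alpha,\beta,1)\quad\text{for all }\theta\in[-\pi,\pi].
\end{equation}
We say that \eqref{eq:B} holds \emph{strictly} if, in addition, equality occurs only at $\theta=0$. The answer involves the following polynomials in $\alpha$ and $\beta$:
\begin{equation}\label{eq:T}
a_n=A_n(\alpha,\beta,1),\quad a_n^{\pm}=A_n(\alpha\pm1,\beta\pm1,1),\quad
T_n=T_n(\alpha,\beta)=a_n^2-a_n^-a_n^+ .
\end{equation}
Call the index $n$ \emph{exceptional} for $\alpha>0$ if $\binom{\alpha}{n}<0$. This means that $\alpha$ is not an integer and $n$ is one of $\lceil\alpha\rceil+1,\lceil\alpha\rceil+3,\ldots$. Our main result is as follows.

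\begin{theorem}\label{thm:main}
Let $\alpha,\beta>0$ and $n\ge1$.
\begin{enumerate}
\item[(i)] If $n$ is not exceptional, then \eqref{eq:B} holds. In particular, it holds for $0<\alpha\le1$, all $\beta>0$ and all odd $n$.
\item[(ii)] If $n$ is exceptional, then $T_n(\alpha,\cdot)$ has exactly one positive zero $\beta_n(\alpha)$, and \eqref{eq:B} holds if and only if $\beta\ge\beta_n(\alpha)$.
\end{enumerate}
Whenever \eqref{eq:B} holds, it holds strictly.
\end{theorem}

We also identify the supremum of the thresholds $\beta_n(\alpha)$.

\begin{theorem}\label{thm:sets}
For $\alpha>0$ define
\[
\beta^*(\alpha)=
\begin{cases}
0 & (\alpha=1,2,3,\ldots),\\
2-\alpha & (0<\alpha<2,\ \alpha\ne1),\\
\beta_{\lceil\alpha\rceil+1}(\alpha) & (\alpha>2,\ \alpha\notin\mathbb Z).
\end{cases}
\]
Then, for $\alpha,\beta>0$, the inequality \eqref{eq:B} holds
\begin{enumerate}
\item[(i)] for all $n$ if and only if $\beta\ge\beta^*(\alpha)$;
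\item[(ii)] for all odd $n$ if and only if $\lceil\alpha\rceil$ is odd or $\beta\ge\beta^*(\alpha)$;
\item[(iii)] for all even $n$ if and only if $\lceil\alpha\rceil$ is even or $\beta\ge\beta^*(\alpha)$.
\end{enumerate}
\end{theorem}

The question originates in the coefficient problem for functions of bounded boundary rotation. The inequality is known for all $n$ when $\alpha,\beta\ge1$ (Aharonov and Friedland \cite{AF}; see also Moak \cite{Moak}), and when $\beta\ge\alpha$ and $\alpha+\beta\ge2$ (Brannan \cite{Brannan}). As recorded in \cite{Moak}, Brannan posed the problem of finding all $\alpha,\beta>0$ such that $|A_n(\alpha,\beta,e^{i\theta})|<|A_n(\alpha,\beta,1)|$ for $0<\theta<2\pi$ and every $n\ge1$. By Theorem~\ref{thm:sets}(i) and Theorem~\ref{thm:criterion} below, these are exactly the pairs with $\beta\ge\beta^*(\alpha)$.

Brannan also found that \eqref{eq:B} can fail for even $n$, and conjectured it for odd $n$. For $\beta=1$ and $0<\alpha<1$, small odd indices were treated in \cite{Milcetich,BPW,Jayatilake} and the remaining ones in \cite{Szasz,DCS}; a direct proof is in \cite{BR}. Ruscheweyh and Salinas \cite{RS} settled the case $0<\alpha=\beta<1$, and Cot\^{\i}rl\u{a} and Sz\'asz \cite{CS} the case $\frac34\le\alpha\le\beta\le1$. The work closest to ours is that of Dunster \cite{DunsterI,DunsterII}, which covers $\alpha,\beta\in(0,1]$ and odd $n$. There the inequality is reduced, by Watson and Meijer-function approximations, to lower bounds for explicit functions, and these bounds are obtained by floating-point minimisation. Theorem~\ref{thm:main}(i) contains that result, and its proof does not depend on those computations. The conjecture for odd $n$ is often quoted for all $\alpha,\beta>0$ (see \cite{Szasz,DCS}), and Theorem~\ref{thm:sets}(ii) says exactly where that version is true. A related question on the diagonal $\alpha=\beta$, namely monotonicity of the modulus in $\theta$, is studied in \cite{Dencil}.

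The proof has two parts. The first shows that \eqref{eq:B} is decided at the single point $\omega=1$. It is proved in Section~\ref{sec:criterion}, using a majorant constructed in Section~\ref{sec:majorant}.

\begin{theorem}\label{thm:criterion}
For $\alpha,\beta>0$ and $n\ge1$ the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{eq:B} holds strictly;
\item[(b)] \eqref{eq:B} holds;
\item[(c)] $|A_n(\alpha,\beta,e^{i\theta})|$ has a local maximum at $\theta=0$;
\item[(d)] $T_n(\alpha,\beta)\ge0$.
\end{enumerate}
\end{theorem}

The second part, proved in Section~\ref{sec:sign}, gives the sign of $T_n$.

\begin{theorem}\label{thm:sign}
Let $\alpha>0$ and $n\ge1$.
\begin{enumerate}
\item[(i)] If $n$ is not exceptional, then $T_n(\alpha,\beta)>0$ for all $\beta>0$.
\item[(ii)] If $n$ is exceptional, there is a number $\beta_n(\alpha)>0$ such that $T_n(\alpha,\beta)$ has the sign of $\beta-\beta_n(\alpha)$ for all $\beta>0$.
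\item[(iii)] Let $n$ run through the exceptional indices of a non-integer $\alpha$. If $\alpha<2$, then $\beta_n(\alpha)<2-\alpha$ and $\beta_n(\alpha)\to2-\alpha$ as $n\to\infty$. If $\alpha>2$, then $\beta_{n+2}(\alpha)<\beta_n(\alpha)<\dist(\alpha,\mathbb Z)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is immediate from Theorems~\ref{thm:criterion} and \ref{thm:sign}(i),(ii). By Theorem~\ref{thm:sign}(iii), $\sup_n\beta_n(\alpha)=\beta^*(\alpha)$ for non-integer $\alpha$. Since every exceptional index has the parity of $\lceil\alpha\rceil+1$, Theorem~\ref{thm:sets} follows.

\begin{remark}
With $\nu=\alpha+\beta$ and $\delta=\beta-\alpha$,
\[
T_1=4,\quad T_2=2(\nu^2-\delta-2),\quad T_3=\tfrac13\nu^2(\nu^2-4)+(\delta+2)^2 .
\]
For example, $\beta_2(\alpha)=\frac12\bigl(1+\sqrt{9-8\alpha}\bigr)-\alpha$ for $0<\alpha<1$.
\end{remark}

\begin{remark}
The proofs of three lemmas are postponed to Section~\ref{sec:lemmas}. None of them is needed for $\alpha,\beta\in(0,1]$ and odd $n$. That case of \eqref{eq:B} follows from Section~\ref{sec:majorant}, Lemma~\ref{lem:easy}(ii) and continuity in $\beta$.
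\end{remark}

\section{A majorant of Sonin type}\label{sec:majorant}

From now on $\alpha,\beta>0$. For $n\ge0$ put
\[
\nu=\alpha+\beta,\quad \delta=\beta-\alpha,\quad N=n+\tfrac12\delta,\quad
k=\sqrt{N^2+\alpha\beta},\quad \epsilon=\epsilon_n=k-N>0 .
\]
The quadratic equation satisfied by $\epsilon$ will be used in three equivalent forms:
\begin{equation}\label{eq:eps}
\epsilon^2+2N\epsilon=\alpha\beta,\quad
2n\epsilon=(\alpha-\epsilon)(\beta+\epsilon),\quad
2(n+\delta)\epsilon=(\alpha+\epsilon)(\beta-\epsilon).
\end{equation}
Thus $\epsilon_0=\alpha$, $\epsilon_n<\alpha$ for $n\ge1$, and $\beta-\epsilon_n$ has the sign of $n+\delta$. From \eqref{eq:gen},
\begin{equation}\label{eq:cj}
A_n(\alpha,\beta,\omega)=\sum_{j=0}^n c_j\omega^j,\quad c_j=\binom{\alpha}{j}\frac{(\beta)_{n-j}}{(n-j)!},
\end{equation}
and $c_0,c_1>0$ when $n\ge1$.

The generating functions of $a_n$ and $a_n^\pm$ are $F=(1+z)^\alpha(1-z)^{-\beta}$ and $F^\pm=\{(1+z)/(1-z)\}^{\pm1}F$. They satisfy
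\[
2zF'+\delta F=\beta F^+-\alpha F^-,\quad (1-z)F'=\beta F+\alpha F^-,\quad (1-z^2)F'=(\nu+\delta z)F .
\]
Comparing coefficients gives the classical contiguous relations
\begin{align}
2Na_n&=\beta a_n^+-\alpha a_n^-,\label{eq:contig}\\
(n+1)a_{n+1}&=(n+\beta)a_n+\alpha a_n^-=\nu a_n+(n-1+\delta)a_{n-1},\label{eq:rec}
\end{align}
where $a_{-1}=0$. Define
\begin{equation}\label{eq:DE}
D_n=\epsilon a_n-\alpha a_n^-,\quad E_n=\epsilon a_n+\beta a_n^+ .
\end{equation}
Then $D_0=0$, and by \eqref{eq:eps} and \eqref{eq:contig}
\begin{equation}\label{eq:factor}
D_n+E_n=2ka_n,\quad D_nE_n=\alpha\beta\,T_n .
\end{equation}

\begin{lemma}\label{lem:E}
If $\beta\ge1$, then $a_n>0$. For all $\beta>0$ we have $E_n>0$. Consequently $D_n$ has the sign of $T_n$, and $D_n\ge0$ implies $a_n>0$.
\end{lemma}

\begin{proof}
For $0<\alpha\le1$ and $\beta=1$ we have $a_n=1+\sum_{j=1}^n\binom{\alpha}{j}\ge1$, since the terms of the sum alternate in sign, start with a positive one, and do not increase in modulus. Multiplying the generating function by $(1-z)^{1-\beta}$ and by nonnegative integer powers of $1+z$ gives the first assertion.

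Hence $b_n=A_n(\alpha,\beta+1,1)>0$ for all $\beta>0$. With $b_{-1}=0$ we have $a_n=b_n-b_{n-1}$ and $a_n^+=b_n+b_{n-1}>0$. If $n+\delta\ge0$, then $E_n=(\beta+\epsilon)b_n+(\beta-\epsilon)b_{n-1}>0$. If $n+\delta<0$, then $n<\alpha$, so $a_n>0$ by \eqref{eq:cj}, and again $E_n>0$. The last assertion follows from \eqref{eq:factor}.
\end{proof}

We now pass to the unit circle. Set
\begin{equation}\label{eq:g}
g(t)=e^{-i(n+\nu/2)t}A_n(\alpha,\beta,e^{2it}),\quad
g_\pm(t)=\frac12\Bigl\{g(t)\mp\frac{i}{k}\,g'(t)\Bigr\},
\end{equation}
so that $g=g_++g_-$ and $g'=ik(g_+-g_-)$. Since $|g|$ is even, \eqref{eq:B} says that $|g(t)|\le a_n$ for $0\le t\le\frac12\pi$.

\begin{lemma}\label{lem:ode}
For $|t|<\frac12\pi$,
\begin{equation}\label{eq:ode}
g''+k^2g=(\delta g'+iN\nu g)\tan t .
\end{equation}
Moreover $g_+(0)=D_n/(2k)$, $g_-(0)=E_n/(2k)$, and
\begin{equation}\label{eq:local}
|g(t)|^2=a_n^2-\alpha\beta\,T_n\,t^2+\mathcal O(t^4)\quad(t\to0).
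\end{equation}
\end{lemma}

\begin{proof}
With $\vartheta=\omega\,d/d\omega$, the polynomial \eqref{eq:cj} satisfies the hypergeometric equation
\[
\vartheta(\vartheta-n-\beta)A_n+\omega(\vartheta-\alpha)(\vartheta-n)A_n=0 .
\]
Under \eqref{eq:g} the operator $2\vartheta$ becomes $\partial+n+\frac12\nu$, where $\partial=-i\,d/dt$. Therefore
\[
\bigl\{(\partial-\tfrac12\delta)^2-(N+\tfrac12\nu)^2\bigr\}g
+e^{2it}\bigl\{(\partial+\tfrac12\delta)^2-(N-\tfrac12\nu)^2\bigr\}g=0,
\]
and division by $1+e^{2it}$ gives \eqref{eq:ode}.

The $\omega$-derivative of \eqref{eq:gen} at $\omega=1$ is $\alpha zF/(1+z)=\frac12\alpha(F-F^-)$. Hence $g'(0)=-i(Na_n+\alpha a_n^-)$. This gives $g_+(0)$, and $g_-(0)=a_n-g_+(0)$ follows from \eqref{eq:factor}. Finally, $g''(0)=-k^2a_n$, so the second derivative of the even function $|g|^2$ at $0$ is
\[
2|g'(0)|^2-2k^2a_n^2=-8k^2g_+(0)g_-(0)=-2\alpha\beta\,T_n.\qedhere
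\]
\end{proof}

Sonin's classical method \cite[Sec.~7.31]{Szego} bounds a real solution by a monotonic function of the form $g^2+g'^2/k^2$. Here $g$ is complex and $g'(0)\ne0$ in general, so $|g|^2+|g'|^2/k^2$ is too large at $t=0$. We use instead
\[
M(t)=|g_+(t)|+|g_-(t)|\ge|g(t)| .
\]
By Lemmas~\ref{lem:E} and \ref{lem:ode},
\begin{equation}\label{eq:M0}
M(0)=a_n\quad\text{whenever }T_n\ge0 .
\end{equation}

\begin{lemma}\label{lem:majorant}
Let $n\ge1$ and $n+\delta>0$. Suppose that either $\delta>-2$, or $\delta\le-2$ and
\begin{equation}\label{eq:endcond}
\frac{\nu}{|\delta|}\left|\binom{-\delta}{n}\right|<M(0).
\end{equation}
Then $M(t)<M(0)$ for $0<t\le\frac12\pi$.
\end{lemma}

\begin{proof}
Put
\[
p=\frac{N\nu}{2k}+\frac{\delta}{2},\quad q=\frac{N\nu}{2k}-\frac{\delta}{2},\quad
h=pg_++qg_-=\frac{\delta g'+iN\nu g}{2ik}.
\]
Since $N>0$ we have $0<p+q<\nu$. Also $pq=\alpha\beta\,n(n+\delta)/k^2>0$, so $p,q>0$. Equation \eqref{eq:ode} becomes $g_\pm'=\pm(ikg_\pm+h\tan t)$, whence
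\begin{equation}\label{eq:moduli}
\bigl(|g_\pm|^2\bigr)'=\pm2\,\Re(\overline{g_\pm}\,h)\tan t .
\end{equation}

Because $c_0c_1\ne0$, the function $g$ is not a multiple of a single exponential, and $|g|$ is not constant. So none of the real-analytic functions $g_+$, $g_-$, $h$ and $(|g|^2)'=4k\,\Im(\overline{g_+}g_-)$ vanishes identically, and each has finitely many zeros in $[0,\frac12\pi]$. Away from these zeros $\kappa=\Re(\overline{g_+}g_-)/|g_+g_-|$ is defined and less than $1$, and \eqref{eq:moduli} gives
\[
|g_+|'=(p|g_+|+\kappa q|g_-|)\tan t,\quad |g_-|'=-(\kappa p|g_+|+q|g_-|)\tan t .
\]
Adding these we obtain
\begin{equation}\label{eq:Mprime}
M'=(1-\kappa)\bigl(p|g_+|-q|g_-|\bigr)\tan t .
\end{equation}
Thus at all but finitely many points of $(0,\frac12\pi)$ the derivative $M'$ has the sign of
\[
\Delta=p^2|g_+|^2-q^2|g_-|^2=\Re\bigl\{\overline{(pg_+-qg_-)}\,h\bigr\}.
\]
Now $2(p^2g_++q^2g_-)=(p+q)h+\delta(pg_+-qg_-)$. Hence \eqref{eq:moduli} gives $\Delta'=\{(p+q)|h|^2+\delta\Delta\}\tan t$, that is,
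\begin{equation}\label{eq:Delta}
\bigl(\Delta\cos^{\delta}t\bigr)'=(p+q)|h|^2\cos^\delta t\,\tan t .
\end{equation}
It follows that $\Delta\cos^\delta t$ is strictly increasing on $[0,\frac12\pi)$.

The left side of \eqref{eq:ode} is bounded, so $h(\frac12\pi)=0$, and therefore $\Delta(\frac12\pi)=0$. Each of $g_\pm$ is a unimodular factor times a polynomial in $e^{2it}$ with real coefficients. Hence $\Delta$ is a polynomial in $\cos^2t$, and $\Delta=\mathcal O(\cos^2t)$ as $t\to\frac12\pi$. If $\delta>-2$, then $\Delta\cos^\delta t$ increases to the limit $0$. In this case $\Delta<0$ on $[0,\frac12\pi)$ and $M$ is strictly decreasing.

Let $\delta\le-2$. By \eqref{eq:Delta} there is a $t_*\in[0,\frac12\pi]$ such that $M$ is strictly decreasing on $[0,t_*]$ and strictly increasing on $[t_*,\frac12\pi]$. So it is enough that $M(\frac12\pi)<M(0)$. At $t=\frac12\pi$ we have $pg_+=-qg_-$, and hence $M=(p+q)|g|/|\delta|\le\nu|g|/|\delta|$. Setting $\omega=-1$ in \eqref{eq:gen} shows that $|g(\frac12\pi)|=\bigl|\binom{-\delta}{n}\bigr|$, and \eqref{eq:endcond} completes the proof.
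\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

We need an integral representation at $\omega=1$ only. For $\lambda>-1$, $\mu<1$ and $n>\lambda-\mu$,
\begin{equation}\label{eq:cut}
\pi A_n(\lambda,\mu,1)=\int_0^\infty
\frac{\sin(\pi\mu)\,v^{-\mu}(2+v)^{\lambda}+(-1)^{n+1}\sin(\pi\lambda)\,v^{\lambda}(2+v)^{-\mu}}{(1+v)^{n+1}}\,dv .
\end{equation}
For $\lambda,\mu\in(0,1)$ this is a case of \cite[Lemma~2.1]{DunsterI}, and the same proof applies in general. One collapses the contour in Cauchy's formula onto the cuts $z=\pm(1+v)$, $v\ge0$. The conditions $\lambda>-1$ and $\mu<1$ make the branch points integrable, and $n>\lambda-\mu$ removes the contribution from infinity.

Let $0<\beta<1$ and $n>\alpha$, and put
\[
S=(-1)^{n+1}\sin(\pi\alpha),\quad
w(y)=\frac{2^{1-\delta}}{\pi}\,\frac{(1-y)^{n+\delta-1}}{(1+y)^{n+1}},\quad
m(s)=\int_0^1y^sw(y)\,dy\quad(s>-1).
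\]
The function $m$ is positive and strictly decreasing. Taking $(\lambda,\mu)=(\alpha,0)$ in \eqref{eq:cut} shows that $S$ has the sign of $\binom{\alpha}{n}$. Taking $(\lambda,\mu)=(\alpha,\beta)$ and $(\alpha-1,\beta-1)$, and substituting $y=v/(2+v)$, we obtain
\begin{align}
a_n&=\sin(\pi\beta)\,m(-\beta)+S\,m(\alpha),\label{eq:am}\\
D_n&=\sin(\pi\beta)\{\epsilon\,m(-\beta)+\alpha\,m(1-\beta)\}+S\{\epsilon\,m(\alpha)+\alpha\,m(\alpha-1)\}.\label{eq:Dm}
\end{align}

\begin{lemma}\label{lem:easy}
Let $n\ge1$. Then $T_n>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\le\lceil\alpha\rceil$ or $\alpha$ is an integer;
\item[(ii)] $\beta<1$ and $n$ is not exceptional;
\item[(iii)] $\beta<1$, $\nu\ge2$ and $\sin(\pi\beta)\ge|\sin(\pi\alpha)|$.
\end{enumerate}
In case {\rm(i)}, moreover, \eqref{eq:B} holds strictly.
\end{lemma}

\begin{proof}
In case (i) all $c_j$ are nonnegative and $c_0c_1>0$. Both claims then follow from $|g(t)|^2=\sum_{j,l}c_jc_l\cos\{2(j-l)t\}$ and \eqref{eq:local}. In the other cases we may therefore assume $n>\alpha$ and use \eqref{eq:Dm}. In case (ii), $S\ge0$. In case (iii), $\sin(\pi\beta)\ge|S|$, $m(-\beta)>m(\alpha)$ and $m(1-\beta)\ge m(\alpha-1)$. Either way $D_n>0$.
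\end{proof}

The next lemma is a standard convolution argument.

\begin{lemma}\label{lem:conv}
Suppose that \eqref{eq:B} holds at $(\alpha,\tilde\beta)$ for each of the indices $1,\ldots,n$, and let $\beta>\tilde\beta>0$. Then \eqref{eq:B} holds strictly at $(\alpha,\beta)$ for the index $n$, and $T_n(\alpha,\beta)>0$.
\end{lemma}

\begin{proof}
We have $A_n(\alpha,\beta,\omega)=\sum_{j=0}^n e_{n-j}A_j(\alpha,\tilde\beta,\omega)$, where $e_j=(\beta-\tilde\beta)_j/j!>0$. Apply the triangle inequality and keep only the contribution of $j=1$. This gives
\[
a_n-|g(t)|\ge e_{n-1}\bigl\{\tilde\beta+\alpha-|\tilde\beta+\alpha e^{2it}|\bigr\}\ge Ct^2\quad(0\le t\le\tfrac12\pi)
\]
for some $C>0$. Now use \eqref{eq:local}.
\end{proof}

The last ingredient, proved in Section~\ref{sec:lemmas}, supplies the condition \eqref{eq:endcond}.

\begin{lemma}\label{lem:endpoint}
Let $0<\beta\le\frac12$, $\gamma=\alpha-\beta\ge2$, $n>\alpha+1$ and $D_n\ge0$. Then
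\[
\frac{\nu}{\gamma}\left|\binom{\gamma}{n}\right|<a_n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (a) implies (b) and (b) implies (c), while (c) implies (d) by \eqref{eq:local}. Assume (d). By Lemma~\ref{lem:easy}(i) we may suppose that $n>\alpha+1$, so that $n+\delta>0$. By \eqref{eq:M0}, $M(0)=a_n$. If $\delta>-2$ or $\beta\le\frac12$, then Lemmas~\ref{lem:majorant} and \ref{lem:endpoint} give
\[
|g(t)|\le M(t)<M(0)=a_n\quad(0<t\le\tfrac12\pi),
\]
which is (a).

There remains the case $\delta\le-2$, $\beta>\frac12$. Here $\alpha>2$, so $T_j(\alpha,\frac12)>0$ for all $j\ge1$ by Lemma~\ref{lem:easy}(iii). By what has just been proved, \eqref{eq:B} holds at $(\alpha,\frac12)$ for every index. Lemma~\ref{lem:conv} now gives (a).
\end{proof}

\section{Proof of Theorem \ref{thm:sign}}\label{sec:sign}

By Lemma~\ref{lem:E} we may work with $D_n$ in place of $T_n$. Put
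\[
\sigma_n=\frac{\beta-\epsilon_n}{\beta+\epsilon_n},\quad d_n=\epsilon_n-\epsilon_{n+2}.
\]
Then $\sigma_n$ has the sign of $n+\delta$. Since $\sqrt{N^2+\alpha\beta}-N$ is a strictly decreasing convex function of $N$, the sequence $d_n$ is positive and decreasing. The following identity, proved in Section~\ref{sec:lemmas}, explains the role of the line $\alpha+\beta=2$.

\begin{lemma}\label{lem:twostep}
If $n\ge0$ and $n+2+\delta>0$, then
\begin{equation}\label{eq:twostep}
\frac{D_{n+2}}{\sigma_{n+2}}=\sigma_nD_n+
\frac{\beta\,d_n\,(\nu-2+d_n)}{(\beta+\epsilon_n)(\beta-\epsilon_{n+2})}\,a_{n+1}.
\end{equation}
\end{lemma}

As a first consequence we recover, through Theorem~\ref{thm:criterion}, the cases treated in \cite{AF,Brannan,Moak}.

\begin{lemma}\label{lem:large}
If $\beta\ge1$ and $\nu\ge2$, then $D_n>0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We have $D_0=0$, and $D_n>0$ for $1\le n\le\lceil\alpha\rceil$ by Lemma~\ref{lem:easy}(i). For $n\ge\lceil\alpha\rceil-1$ we have $n+\delta\ge0$, and $a_{n+1}>0$ by Lemma~\ref{lem:E}. For such $n$, \eqref{eq:twostep} shows that $D_n\ge0$ implies $D_{n+2}>0$. The claim follows by induction.
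\end{proof}

For $\alpha>1$ the uniqueness of the threshold rests on the next lemma, whose proof is also in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:monotone}
Let $\alpha>1$, let $n$ be exceptional, and put $\bar\beta=\max\{\frac12,2-\alpha\}$. Then $2^\beta D_n/(\alpha+\epsilon_n)$ is a strictly increasing function of $\beta\in(0,\bar\beta]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(i) By Lemmas~\ref{lem:easy}(ii) and \ref{lem:large}, only the case $\beta\ge1$, $\nu<2$ is left. Then $\alpha<1$, $\delta>0$, and $n$ is odd. The series
\[
\sum_{j=0}^\infty(-1)^ja_j^-z^j=\Bigl(\frac{1+z}{1-z}\Bigr)^{1-\nu/2}(1-z^2)^{-\delta/2}
\]
has nonnegative coefficients, because its logarithm does. Hence $a_n^-\le0$. Since $a_n>0$ by Lemma~\ref{lem:E}, we get $D_n>0$ from \eqref{eq:DE}.

\smallskip
(ii) As $\beta\to0$ we have $a_n\to\binom{\alpha}{n}<0$. By Lemma~\ref{lem:E}, $D_n<0$ for all small $\beta>0$.

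Suppose first that $\alpha>1$. By Lemma~\ref{lem:easy}(iii), $T_j(\alpha,\bar\beta)>0$ for all $j\ge1$. Theorem~\ref{thm:criterion} and Lemma~\ref{lem:conv} then show that $T_n(\alpha,\beta)>0$ for all $\beta\ge\bar\beta$. Together with Lemma~\ref{lem:monotone} this proves (ii), with $\beta_n(\alpha)<\bar\beta$.

Now suppose that $\alpha<1$, so that $n$ is even, and fix $\beta>0$. We have $\sigma_j>0$ for $j\ge1$. By (i) and Lemma~\ref{lem:E}, $D_j>0$ and $a_j>0$ for odd $j$. Assume that some $D_j$ is negative, and take the least such $j$; it is even and at least $2$. Then $\sigma_{j-2}D_{j-2}\ge0$ (recall that $D_0=0$), so \eqref{eq:twostep} forces $\nu-2+d_{j-2}<0$. Hence $\nu-2+d_l<0$ for all $l\ge j$, and \eqref{eq:twostep} shows successively that $D_{j+2},D_{j+4},\ldots$ are negative.

It follows that $D_n\ge0$ implies $D_j\ge0$ for all $j\le n$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:conv}, if $T_n(\alpha,\tilde\beta)\ge0$, then $T_n(\alpha,\beta)>0$ for all $\beta>\tilde\beta$. Also $T_n(\alpha,2-\alpha)>0$ by Lemma~\ref{lem:large}. This proves (ii), with $\beta_n(\alpha)<2-\alpha$.

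\smallskip
(iii) Let $\alpha<2$. The bound $\beta_n(\alpha)<2-\alpha$ has just been shown for $\alpha<1$. For $1<\alpha<2$ it follows from Lemma~\ref{lem:easy}(iii) with $\beta=2-\alpha$. Now fix $\beta\in(0,2-\alpha)$. For fixed real $\lambda,\mu$, Darboux's method \cite[Thm.~8.4]{Szego}, \cite[Thm.~VI.5]{FS} gives
\[
A_n(\lambda,\mu,1)=\frac{2^{\lambda}n^{\mu-1}}{\Gamma(\mu)}+(-1)^n\frac{2^{-\mu}n^{-\lambda-1}}{\Gamma(-\lambda)}
+\mathcal O\bigl(n^{\mu-2}+n^{-\lambda-2}\bigr)\quad(n\to\infty).
\]
Since $0<\nu<2$, it follows that
\[
a_n=\mathcal O(n^{\beta-1}),\quad a_n^+\sim\frac{2^{\alpha+1}n^{\beta}}{\Gamma(\beta+1)},\quad
a_n^-\sim(-1)^n\frac{2^{1-\beta}n^{-\alpha}}{\Gamma(1-\alpha)} .
\]
For exceptional $n$ we have $(-1)^n/\Gamma(1-\alpha)>0$. As $\beta-\alpha>2\beta-2$, we conclude that $T_n<0$, that is $\beta_n(\alpha)>\beta$, for all large exceptional $n$. Thus $\beta_n(\alpha)\to2-\alpha$.

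Finally let $\alpha>2$. Lemma~\ref{lem:easy}(iii) with $\beta=\dist(\alpha,\mathbb Z)$ gives $\beta_n(\alpha)<\dist(\alpha,\mathbb Z)$. At $\beta=\beta_n(\alpha)$ we have $D_n=0$ and $\nu>2$. Also $a_{n+1}>0$, by (i) and Lemma~\ref{lem:E}, because $n+1$ is not exceptional. So $D_{n+2}>0$ by \eqref{eq:twostep}, and $\beta_{n+2}(\alpha)<\beta_n(\alpha)$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:endpoint}, \ref{lem:twostep} and \ref{lem:monotone}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:endpoint}]
The hypotheses give $n\ge4$ and $n+\delta>1$. Hence $w(1)=0$, and both $w(y)$ and $(1+y)^5w(y)$ are decreasing. Integration by parts shows that
\begin{equation}\label{eq:m1}
(s+1)m(s)=\int_0^1y^{s+1}\{-w'(y)\}\,dy\quad\text{is decreasing for }s>-1.
\end{equation}
By the logarithmic convexity of $m$, followed by Chebyshev's integral inequality for the measure $(1+y)^{-5}dy$,
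\begin{equation}\label{eq:m2}
\frac{m(1-\beta)}{m(-\beta)}\le\frac{m(1)}{m(0)}
\le\frac{\int_0^1y(1+y)^{-5}\,dy}{\int_0^1(1+y)^{-5}\,dy}=\frac{11}{45}<\frac14 .
\end{equation}
Since $\nu/\gamma=1+2\beta/\gamma\le1+\beta\le\frac32$, these two facts give
\[
\frac{\nu}{\gamma}\,m(\gamma)\le\tfrac32m(2)\le m(1)<\tfrac14m(0)<\tfrac14m(-\beta).
\]
Next, \eqref{eq:cut} with $(\lambda,\mu)=(\gamma,0)$ gives
\[
\left|\binom{\gamma}{n}\right|=|\sin(\pi\gamma)|\,m(\gamma)\le\{\sin(\pi\beta)+|S|\}\,m(\gamma).
\]
Put $Y=\sin(\pi\beta)\,m(-\beta)$. In view of \eqref{eq:am} and the last two displays, it suffices to prove that
\begin{equation}\label{eq:goal}
|S|\,\frac{\nu}{\gamma}\,m(\gamma)-S\,m(\alpha)\le\tfrac34Y .
\end{equation}

Suppose that $S\ge0$. For $0<y<1$,
\[
\frac{\nu}{\gamma}y^\gamma-y^\alpha\le y^\gamma(\beta+1-y^\beta)\le\beta y^\gamma(1-\ln y)\le\beta y^{\gamma-1}\le\beta .
\]
As $S\le1$ and $\sin(\pi\beta)\ge2\beta$, the left side of \eqref{eq:goal} is at most $\beta\,m(0)\le\frac12Y$.

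Suppose that $S<0$. We have $2N=n+(n+\delta)>5$, so $\epsilon/\alpha<\beta/(2N)<\frac1{10}$ by \eqref{eq:eps}. The hypothesis $D_n\ge0$, together with \eqref{eq:Dm} and \eqref{eq:m2}, therefore gives
\[
|S|\,m(\alpha-1)\le\bigl(\tfrac1{10}+\tfrac14\bigr)Y=\tfrac7{20}Y .
\]
By \eqref{eq:m1} and the inequalities $\gamma>\alpha-1$ and $\nu\le\gamma+1$,
\[
\frac{(\nu/\gamma)\,m(\gamma)+m(\alpha)}{m(\alpha-1)}
\le\frac{\nu\alpha}{\gamma(\gamma+1)}+\frac{\alpha}{\alpha+1}
\le2+\frac{\beta}{\gamma}-\frac1{\alpha+1}\le2,
\]
where the last step uses $\beta(\alpha+1)\le\frac12(\gamma+\frac32)\le\gamma$. So the left side of \eqref{eq:goal} is at most $\frac7{10}Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twostep}]
By \eqref{eq:rec} and \eqref{eq:DE}, for every $j\ge0$,
\[
D_j=(j+\beta+\epsilon_j)a_j-(j+1)a_{j+1}=(j-\alpha+\epsilon_j)a_j-(j-1+\delta)a_{j-1},
\]
and by \eqref{eq:eps}
\begin{equation}\label{eq:sigma}
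j\sigma_j=j-\alpha+\epsilon_j,\quad (j+\beta+\epsilon_j)\sigma_j=j+\delta .
\end{equation}
Therefore
\[
\sigma_nD_n=(n+\delta)a_n-(n+1)\sigma_na_{n+1},\quad
\frac{D_{n+2}}{\sigma_{n+2}}=(n+2)a_{n+2}-\frac{n+1+\delta}{\sigma_{n+2}}\,a_{n+1}.
\]
Subtracting, and using \eqref{eq:rec} once more, we find that $D_{n+2}/\sigma_{n+2}-\sigma_nD_n=Ra_{n+1}$, where
\[
R=\nu+(n+1)\sigma_n-\frac{n+1+\delta}{\sigma_{n+2}} .
\]
Write $x=\epsilon_n$, $y=\epsilon_{n+2}$ and $d=x-y$. By \eqref{eq:sigma},
\[
R=d-2+\sigma_n+\frac1{\sigma_{n+2}}=d-\frac{2x}{\beta+x}+\frac{2y}{\beta-y}.
\]
Subtracting the relations $2N=\alpha\beta/x-x$ and $2N+4=\alpha\beta/y-y$ gives $4xy=d(\alpha\beta+xy)$. Hence
\[
(\beta+x)(\beta-y)R=d(\beta^2+\beta d-xy)-2\beta d+4xy=\beta d(\nu-2+d),
\]
which is \eqref{eq:twostep}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Here $n>\alpha+1$, $S<0$ and $0<\beta\le\bar\beta<1$. By \eqref{eq:eps}, $\beta=\epsilon\{2n/(\alpha-\epsilon)-1\}$. The right side is increasing for $\epsilon\in(0,\alpha)$, so $\epsilon$ increases with $\beta$. Consequently
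\begin{equation}\label{eq:chi}
\chi:=\frac{2(n+\delta)\epsilon}{\alpha+\epsilon}=\beta-\epsilon
\end{equation}
is positive and increases with $\beta$.

Let $r=n+2-\alpha$ and $\psi(v)=\{(2+v)/(1+v)\}^{\alpha-1}$. From \eqref{eq:DE} and \eqref{eq:cut},
\[
\frac{\pi2^\beta D_n}{\alpha+\epsilon}=P(\beta)-|S|\,Q(\beta),
\]
where
\begin{align*}
P(\beta)&=2^\beta\sin(\pi\beta)\int_0^\infty v^{-\beta}\Bigl(v+\frac{2\epsilon}{\alpha+\epsilon}\Bigr)\frac{\psi(v)}{(1+v)^{r}}\,dv,\\
Q(\beta)&=\int_0^\infty v^{\alpha-1}\Bigl(v+\frac{2\alpha}{\alpha+\epsilon}\Bigr)\frac{(1+\frac12v)^{-\beta}}{(1+v)^{n+1}}\,dv .
\end{align*}
The integrand of $Q$ is strictly decreasing in $\beta$, so it remains to show that $P$ is increasing.

For $j=0,1$ let $\Psi_j>0$ be the mean of $\psi$ with respect to the probability density on $(0,\infty)$ proportional to $v^{s}(1+v)^{-r}$, where $s=j-\beta$. The $s$-derivative of such a mean is the covariance of $\psi(v)$ and $\ln v$. This is negative, because $\psi$ is decreasing. Hence $\Psi_0\ge\Psi_1$, and both increase with $\beta$. Euler's beta integral and the reflection formula give
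\[
P(\beta)=\frac{\pi\,\Gamma(n-\alpha+\beta)}{\Gamma(r)\,\Gamma(1+\beta)}\,H(\beta),\quad
H(\beta)=2^\beta\beta\,\{(1-\beta)\Psi_1+\chi\Psi_0\}.
\]
The quotient of gamma functions increases with $\beta$, since $n-\alpha>1$ and $\Gamma$ is logarithmically convex. In $H'$ we discard the nonnegative terms containing $\Psi_0'$, $\Psi_1'$ and $\chi'$. Using $\Psi_0\ge\Psi_1$ and \eqref{eq:chi}, we obtain
\[
H'(\beta)\ge2^\beta\Psi_1\bigl\{(1+\beta\ln2)(1-\epsilon)-\beta\bigr\}.
\]
If $\beta\le\frac12$, the right side is positive because $1-\epsilon>1-\beta\ge\beta$. If $\frac12<\beta\le\bar\beta$, then $\alpha<\frac32$, $\delta>-1$ and $n\ge3$. Thus $2N>5$ and $\epsilon<\alpha\beta/(2N)<\frac3{10}\beta$, so that
\[
(1+\beta\ln2)(1-\epsilon)>\bigl(1+\tfrac12\beta\bigr)\bigl(1-\tfrac3{10}\beta\bigr)>1>\beta .
\]
In both cases $H'>0$, and therefore $P$ is increasing.
\end{proof}

\begin{thebibliography}{99}

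\bibitem{AF} D.~Aharonov and S.~Friedland, \emph{On an inequality connected with the coefficient conjecture for functions of bounded boundary rotation}, Ann. Acad. Sci. Fenn. Ser. A I, 524 (1972).

\bibitem{BPW} R.~W. Barnard, K.~Pearce and W.~Wheeler, \emph{On a coefficient conjecture of Brannan}, Complex Variables Theory Appl., 33 (1997), pp.~51--61.

\bibitem{BR} R.~W. Barnard and K.~C. Richards, \emph{A direct proof of Brannan's conjecture for $\beta=1$}, J. Math. Anal. Appl., 493 (2021).

\bibitem{Brannan} D.~A. Brannan, \emph{On coefficient problems for certain power series}, in Proceedings of the Symposium on Complex Analysis (Canterbury, 1973), London Math. Soc. Lecture Note Ser. 12, Cambridge University Press, 1974, pp.~17--27.

\bibitem{CS} L.-I. Cot\^{\i}rl\u{a} and R.~Sz\'asz, \emph{On the general case of Brannan conjecture}, J. Math. Inequal., 18 (2024).

\bibitem{Dencil} J.~A.~D. Miuran Dencil, \emph{Boundary modulus monotonicity and sharp parameter classification for terminating hypergeometric polynomials}, arXiv:2612.04540, 2026.

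\bibitem{DCS} E.~Deniz, M.~\c{C}a\u{g}lar and R.~Sz\'asz, \emph{The solution of the Brannan conjecture}, arXiv:1906.09498, 2019.

\bibitem{DunsterI} T.~M. Dunster, \emph{The general Brannan coefficient conjecture I: Watson-lemma approximations}, arXiv:2602.15308, 2026.

\bibitem{DunsterII} T.~M. Dunster, \emph{The general Brannan coefficient conjecture II: Meijer-function approximations}, arXiv:2606.11621, 2026.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Jayatilake} U.~C. Jayatilake, \emph{Brannan's conjecture for initial coefficients}, Complex Var. Elliptic Equ., 58 (2013), pp.~685--694.

\bibitem{Milcetich} J.~G. Milcetich, \emph{On a coefficient conjecture of Brannan}, J. Math. Anal. Appl., 139 (1989), pp.~515--522.

\bibitem{Moak} D.~S. Moak, \emph{An application of hypergeometric functions to a problem in function theory}, Internat. J. Math. Math. Sci., 7 (1984), pp.~503--506.

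\bibitem{RS} S.~Ruscheweyh and L.~Salinas, \emph{On Brannan's coefficient conjecture and applications}, Glasg. Math. J., 49 (2007), pp.~45--52.

\bibitem{Szasz} R.~Sz\'asz, \emph{On the Brannan's conjecture}, arXiv:1710.09153, 2017.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, RI, 1975.

\end{thebibliography}
\end{document}
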